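\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\mR}{{\mathbf R}}
\newcommand{\mK}{{\mathbf K}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The periodic nonlinear Helmholtz equation]{A short proof of multiplicity for the periodic nonlinear Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ev\'equoz proved that the equation
$$
-\Delta u-\lambda u=Q(x)|u|^{p-2}u\quad\text{in }\R^N
$$
has infinitely many geometrically distinct solutions when $\lambda>0$, the coefficient $Q\not\equiv0$ is bounded, nonnegative and periodic, and $p$ is in the Helmholtz subcritical range. We give a short, self-contained proof which produces solutions of the same dual variational type. An explicit iteration on the unit sphere of $L^{p'}$ and one application of the Borsuk--Ulam theorem replace the pseudo-gradient flow, the deformation lemma, the pseudoindex and the minimax values.
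\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq2$ and $\lambda>0$. This note concerns real-valued solutions of
\begin{equation}\label{eq:pde}
-\Delta u-\lambda u=Q(x)|u|^{p-2}u,\qquad x\in\R^N,
\end{equation}
for exponents $p$ between
$$
2_\ast:=\frac{2(N+1)}{N-1}\qquad\text{and}\qquad 2^\ast:=\frac{2N}{N-2}\quad(2^\ast:=\infty\text{ if }N=2).
$$
When $Q$ is $\Z^N$-periodic, two solutions are called geometrically distinct if they are not $\Z^N$-translates of each other.

Let $\Psi$ be the real part of the outgoing fundamental solution of $-\Delta-\lambda$. Ev\'equoz and Weth \cite{EW} (see \cite{E2} for $N=2$) developed a dual variational method for finding solutions of \eqref{eq:pde} that satisfy
\begin{equation}\label{eq:int}
u=\Psi\ast\bigl(Q|u|^{p-2}u\bigr),\qquad u\in L^p(\R^N).
\end{equation}
These are standing waves whose far field is determined by the Fourier transform of $Q|u|^{p-2}u$. For periodic $Q$, Ev\'equoz \cite[Theorem 1.1]{E} obtained the following result. Condition \eqref{eq:int} is not in his statement, but his proof provides it, and so we include it.

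\begin{theorem}\label{thm:main}
Suppose that $2_\ast<p<2^\ast$ and that $Q\in L^\infty(\R^N)$ is $\Z^N$-periodic with $Q\geq0$, $Q\not\equiv0$. Then there are infinitely many geometrically distinct pairs $\pm u_n$ of strong solutions of \eqref{eq:pde} which lie in $W^{2,q}(\R^N)$ for all $q\in[p,\infty)$ and satisfy \eqref{eq:int}.
\end{theorem}

The proof in \cite{E} belongs to a line of work on periodic Schr\"odinger equations by Coti Zelati and Rabinowitz \cite{CR}, Bartsch and Ding \cite{BD}, Szulkin and Weth \cite{SW}, and Squassina and Szulkin \cite{SS}. It studies the long-time behavior of a pseudo-gradient flow, derives a deformation lemma without the Palais--Smale condition, and applies it to minimax values defined by Benci's pseudoindex. It also relies on the resolvent estimate of Kenig, Ruiz and Sogge \cite{KRS} and on the nonvanishing theorems of \cite{EW,E2}. Mandel \cite{M2} has since made an abstract theorem of this scheme, with the same steps in its proof.

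If \eqref{eq:int} is not required, the statement also follows from Mandel's construction of small solutions \cite[Theorem 1]{M1}, which refines a contraction argument of Guti\'errez \cite{G}. That method does not give Theorem~\ref{thm:main}, because $0$ is an isolated solution of \eqref{eq:int}.

Our proof, in Section~\ref{sec:mult}, iterates one explicit odd map of the unit sphere of $L^{p'}$. If there were only finitely many solutions up to translation, the iterates would converge, and their limits would divide a sphere of arbitrarily large dimension into a fixed number of pieces, each separated from its antipodal image. The Borsuk--Ulam theorem forbids this. The boundedness, local compactness and nonvanishing of the resolvent all come from a single estimate, proved in Section~\ref{sec:prelim}. In Section~\ref{sec:small}, which is not needed for Theorem~\ref{thm:main}, we show that this estimate also shortens the contraction proof of the weaker statement to one paragraph. Beyond basic real and functional analysis, we quote only the asymptotics of Bessel functions, the Riesz--Thorin theorem, the Sobolev regularity of $(1-\Delta)^{-1}$ and the Borsuk--Ulam theorem.

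Several ingredients are borrowed. The dyadic argument in Lemma~\ref{lem:approx} is that of Tomas \cite{T}, and was applied to the resolvent in \cite{G,EW}. Lemmas~\ref{lem:K} and~\ref{lem:reg} reprove facts from \cite{EW,E2}. The iteration is Boyd's power method \cite{B}, with a shift of the kind used by Kolda and Mayo \cite{KM}, among others, to force monotonicity. Iterations have been used before to construct Lusternik--Schnirelmann values, see \cite{NLN}. The comparison of two sequences in Lemma~\ref{lem:trap} is the discreteness argument of \cite[Lemma 2.14]{SW} and \cite[Lemmas 3.1, 3.2]{E}. The last step adapts the usual proof of the Lusternik--Schnirelmann covering theorem \cite[Section 2.1]{Mat}. What we add is the observation that the limit map of the iteration can take the place of the whole deformation and minimax theory.

\section{Preliminary results on the resolvent}\label{sec:prelim}

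The hypotheses of Theorem~\ref{thm:main} are assumed from now on. We write $L^s=L^s(\R^N)$, $p'=\frac p{p-1}\in(1,2)$, $\langle f,g\rangle=\int fg\,dx$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The surface measure of the unit sphere of $\R^N$ is denoted by $\sigma$. The radial function
$$
\Psi(x)=-\frac14\Bigl(\frac{\sqrt\lambda}{2\pi|x|}\Bigr)^{\frac{N-2}2}Y_{\frac{N-2}2}\bigl(\sqrt\lambda\,|x|\bigr)
$$
is smooth for $x\neq0$ and satisfies $(-\Delta-\lambda)\Psi=\delta_0$. By the classical asymptotics of Bessel functions \cite[Chapter 5]{L}, as $x\to0$ it is asymptotic to a positive multiple of $|x|^{2-N}$ (of $\log\frac1{|x|}$ if $N=2$), and
\begin{equation}\label{eq:decay}
|\Psi(x)|\leq C|x|^{-\frac{N-1}2}\quad(|x|\geq1),\qquad
|\widehat\sigma(\xi)|\leq C(1+|\xi|)^{-\frac{N-1}2}\quad(\xi\in\R^N).
\end{equation}
Put $\Psi_0=1_{\{|x|<1\}}\Psi$ and $\Psi_k=1_{\{2^{k-1}\leq|x|<2^k\}}\Psi$ for $k\geq1$. Since $p<2^\ast$, we have $\Psi_0\in L^1\cap L^{p/2}$. Since $p>\frac{2N}{N-1}$, the series $\Psi-\Psi_0=\sum_{k\geq1}\Psi_k$ converges in $L^p$. By H\"older's inequality and Young's inequality
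\begin{equation}\label{eq:young}
\|g\ast f\|_p\leq\|g\|_{p/2}\|f\|_{p'},
\end{equation}
the convolution $\mR f:=\Psi\ast f\in L^p+L^\infty$ is therefore defined for every $f\in L^{p'}$. Fubini's theorem gives $(-\Delta-\lambda)\mR f=f$ in the sense of distributions.

\begin{lemma}\label{lem:approx}
The operator $\mR$ is bounded from $L^{p'}$ to $L^p$, and it is a limit in operator norm of convolutions with functions in $C_c^\infty(\R^N)$.
\end{lemma}

\begin{proof}
Fix a real, even Schwartz function $\rho$ such that $\widehat\rho=1$ near $0$ and $\widehat\rho$ has compact support in $\{|\xi|^2<\lambda\}$. Then $\rho\ast\Psi$ is a Schwartz function, because its Fourier transform is $\widehat\rho(\xi)/(|\xi|^2-\lambda)$. With $g_k=\Psi_k-\rho\ast\Psi_k$ we have
\begin{equation}\label{eq:series}
\mR f=(\rho\ast\Psi+g_0)\ast f+\sum_{k\geq1}g_k\ast f,
\end{equation}
and the series converges uniformly on $\R^N$, since $\sum_{k\geq1}g_k$ converges in $L^p$.

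Let $k\geq1$. By \eqref{eq:decay}, $\|g_k\|_\infty\leq C2^{-k(N-1)/2}$. Moreover $|\xi|$ is bounded below on the support of $1-\widehat\rho$, so \eqref{eq:decay} also gives
$$
|\widehat{g_k}(\xi)|=|1-\widehat\rho(\xi)|\,\Bigl|\int_{2^{k-1}}^{2^k}\Psi(r)\,\widehat\sigma(r\xi)\,r^{N-1}dr\Bigr|\leq C2^k .
$$
These two estimates bound convolution with $g_k$ from $L^1$ to $L^\infty$ and from $L^2$ to $L^2$. By the Riesz--Thorin theorem, its norm from $L^{p'}$ to $L^p$ is at most
$$
C\,2^{-k\frac{N-1}2(1-\frac2p)}\,2^{\frac{2k}p}=C\,2^{-k(\frac{N-1}2-\frac{N+1}p)}.
$$
This is summable because $p>2_\ast$, so \eqref{eq:series} converges in operator norm. Each partial sum has its kernel in $L^{p/2}$, where $C_c^\infty(\R^N)$ is dense, and \eqref{eq:young} completes the proof.
\end{proof}

As in \cite{EW}, define $\mK\colon L^{p'}\to L^p$ by $\mK v=Q^{1/p}\,\mR(Q^{1/p}v)$, and put
$$
E(v)=\langle\mK v,v\rangle .
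$$
The operator $\mK$ is bounded and commutes with $\Z^N$-translations. It is symmetric because $\Psi$ is even.

\begin{lemma}\label{lem:K}
Let $(v_n)$ be a bounded sequence in $L^{p'}$.
\begin{itemize}
\item[(i)] If $v_n\weakto v$, then $\mK v_n\to\mK v$ in $L^p_{\rm loc}$.
\item[(ii)] If $\mK v_n\not\to0$ in $L^p$, there are $y_n\in\Z^N$ such that a subsequence of $v_n(\cdot+y_n)$ has a nonzero weak limit.
\end{itemize}
Furthermore, $E$ is positive definite on subspaces of any finite dimension.
\end{lemma}

\begin{proof}
If $\varphi\in C_c^\infty(\R^N)$ and $f_n\weakto0$ in $L^{p'}$, then $\varphi\ast f_n\to0$ pointwise with uniformly bounded gradients, and hence locally uniformly. Together with Lemma~\ref{lem:approx}, this proves (i).

For (ii), let $f_n=Q^{1/p}v_n$. By Lemma~\ref{lem:approx} there is $\varphi\in C_c^\infty(\R^N)$ with $\inf_n\|\varphi\ast f_n\|_p>0$ along a subsequence. Since
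$$
\|\varphi\ast f_n\|_p^p\leq\|\varphi\ast f_n\|_\infty^{p-p'}\bigl(\|\varphi\|_1\|f_n\|_{p'}\bigr)^{p'},
$$
there are points $x_n$ with $\inf_n|\varphi\ast f_n(x_n)|>0$. Choose $y_n\in\Z^N$ with $x_n-y_n\in[0,1]^N$. By the first sentence of the proof, no subsequence of $f_n(\cdot+y_n)=Q^{1/p}v_n(\cdot+y_n)$ tends weakly to $0$. Thus any weakly convergent subsequence of $v_n(\cdot+y_n)$ will do.

Finally, take $m$ distinct points $x_1,\dots,x_m$ in the support of the measure $Q\,dx$. Let $e_i$ be the multiple of $1_{B_r(x_i)}$ with $\int Q^{1/p}e_i\,dx=1$. Then $\langle\mK e_i,e_l\rangle$ is a weighted average of $\Psi$ over $B_{2r}(x_l-x_i)$. As $r\to0$, it tends to $+\infty$ for $i=l$ and stays bounded for $i\neq l$. So this $m\times m$ matrix is positive definite for small $r$.
\end{proof}

\begin{lemma}\label{lem:reg}
Every distributional solution $u\in L^p$ of \eqref{eq:pde} belongs to $W^{2,q}(\R^N)$ for all $q\in[p,\infty)$, and is thus a strong solution.
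\end{lemma}

\begin{proof}
For $1<a<\infty$, the operator $G=(1-\Delta)^{-1}$ maps $L^a$ into $W^{2,a}(\R^N)$, which embeds in $L^b$ whenever $0\leq\frac1a-\frac1b<\frac2N$, the value $b=\infty$ being allowed \cite[Chapter V]{St}. We have
\begin{equation}\label{eq:boot}
u=(1+\lambda)Gu+G\bigl(Q|u|^{p-2}u\bigr).
\end{equation}
The number $\theta=\frac2N-\frac{p-2}p$ is positive because $p<2^\ast$. If $u\in L^q$ with $p\leq q<\infty$, then taking $a=q$ and $a=\frac q{p-1}$ for the two terms gives $u\in L^b$ whenever $0\leq\frac1q-\frac1b<\theta$. Finitely many such steps lead to $u\in L^\infty$. Then $u$ and $Q|u|^{p-2}u$ lie in $L^q$ for all $q\geq p$, and the claim follows from \eqref{eq:boot}.
\end{proof}

\section{Existence of infinitely many solutions}\label{sec:mult}

In this section $\|\cdot\|$ is the norm of $L^{p'}$ and $S$ is its unit sphere. The map $j(v)=|v|^{p'-2}v$ is a bijection from $L^{p'}$ to $L^p$, with inverse $j^{-1}(f)=|f|^{p-2}f$. Both maps are uniformly continuous on bounded sets, by H\"older's inequality and the bounds
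\begin{equation}\label{eq:j}
\begin{gathered}
|j(a)-j(b)|\leq2|a-b|^{p'-1},\\
|j^{-1}(a)-j^{-1}(b)|\leq(p-1)(|a|+|b|)^{p-2}|a-b|
\end{gathered}
\end{equation}
for $a,b\in\R$. Also $j$ maps $S$ onto the unit sphere of $L^p$, and $\langle j(v),v\rangle=1$ on $S$. For $c>0$ let
$$
\cK_c=\{v\in L^{p'}:\ \mK v=c\,j(v)\},\qquad\text{so that}\qquad\cK_c=c^{\frac1{2-p'}}\cK_1 .
$$
The set $\cK_1$ is the critical set of the dual functional $\frac1{p'}\|v\|^{p'}-\frac12E(v)$ of \cite{EW,E}. If $v\in\cK_1$ and $u=\mR(Q^{1/p}v)$, then $v=j^{-1}(Q^{1/p}u)$. Hence $u$ solves \eqref{eq:int}, and therefore \eqref{eq:pde}. The correspondence $v\mapsto u$ is injective and odd, and it commutes with $\Z^N$-translations. By Lemma~\ref{lem:reg}, it is thus enough to show that $\cK_1$ contains infinitely many $\Z^N$-orbits.

We use the classical $2$-uniform convexity of $L^{p'}$ (see \cite{BCL}) in the form
\begin{equation}\label{eq:convex}
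1-\langle j(v),w\rangle\geq\frac{p'-1}4\,\|w-v\|^2\qquad\text{for }v,w\in S .
\end{equation}
To verify it, put $h=|v|+|w|$. Where $h>0$, Taylor's formula with integral remainder gives
$$
\tfrac1{p'}|w|^{p'}-\tfrac1{p'}|v|^{p'}-j(v)(w-v)\geq\tfrac{p'-1}2\,(w-v)^2h^{p'-2}.
$$
The left side has integral $1-\langle j(v),w\rangle$. By H\"older's inequality,
$\|w-v\|^2\leq\|h\|^{2-p'}\int_{\{h>0\}}(w-v)^2h^{p'-2}dx$. As $\|h\|^{2-p'}\leq2$, \eqref{eq:convex} follows.

We now define the iteration. With $\|\mK\|$ the operator norm, set $M=\frac{2(1+\|\mK\|)}{p'-1}$. For $v\in S$, define $Tv\in S$ by
\begin{equation}\label{eq:T}
\mK v+Mj(v)=\mu(v)\,j(Tv),\qquad\mu(v)=\|\mK v+Mj(v)\|_p .
\end{equation}
Since $0<M-\|\mK\|\leq\mu(v)\leq M+\|\mK\|$, the map $T\colon S\to S$ is well defined, continuous and odd.

\begin{lemma}\label{lem:T}
\begin{itemize}
\item[(i)] $E(Tv)\geq E(v)+\|Tv-v\|^2$ for all $v\in S$.
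\item[(ii)] If $v_n\in S$, $Tv_n-v_n\to0$ and $E(v_n)\to c$, then $\mK v_n-c\,j(v_n)\to0$ in $L^p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $w=Tv$. Then $\langle\mK v+Mj(v),w-v\rangle=\mu(v)\bigl(1-\langle j(w),v\rangle\bigr)\geq0$. Therefore, by \eqref{eq:convex} and the choice of $M$,
\begin{align*}
E(w)-E(v)&=2\langle\mK v,w-v\rangle+E(w-v)\\
&\geq2M\bigl(1-\langle j(v),w\rangle\bigr)-\|\mK\|\,\|w-v\|^2\geq\|w-v\|^2 .
\end{align*}

(ii) By \eqref{eq:T}, $\mK v_n-(\mu(v_n)-M)j(v_n)=\mu(v_n)\bigl(j(Tv_n)-j(v_n)\bigr)\to0$. Pairing this with $v_n$ shows that $\mu(v_n)-M\to c$.
\end{proof}

For $v\in S$, the sequence $E(T^kv)$ is nondecreasing and bounded. We sort the points of $S$ by its limit:
$$
S_c=\Bigl\{v\in S:\ \lim_{k\to\infty}E(T^kv)=c\Bigr\}.
$$
These sets are symmetric and satisfy $T(S_c)\subset S_c$. By Lemma~\ref{lem:T}(i),
\begin{equation}\label{eq:step}
\|T^{k+1}v-T^kv\|^2\leq c-E(T^kv)\leq c-E(v)\qquad\text{for }v\in S_c,\ k\geq0 .
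\end{equation}
For the rest of the section we assume, aiming at a contradiction, that
\begin{center}
\emph{$\cK_1$ consists of finitely many $\Z^N$-orbits.}
\end{center}
Then for each $c>0$ there is $\kappa_c>0$ such that
\begin{equation}\label{eq:kappa}
\|v-w\|\geq\kappa_c\qquad\text{for distinct }v,w\in\cK_c .
\end{equation}
Indeed, let $v,w\in\cK_c$ with $v\neq0$. Since $w(\cdot+y)\weakto0$ as $|y|\to\infty$, only finitely many $y\in\Z^N$ satisfy $\|v-w(\cdot+y)\|<\frac12\|v\|$. So the nonzero distances from $v$ to the translates of $w$ have a positive lower bound. Letting $v,w$ run through a finite set of representatives of the orbits gives \eqref{eq:kappa}.

\begin{lemma}\label{lem:trap}
Let $c>0$ and $0<\eps<\kappa_c$. There is $\delta>0$ such that every $v\in S_c$ with $E(v)>c-\delta$ satisfies $\|T^kv-v\|\leq\eps$ for all $k$.
\end{lemma}

\begin{proof}
Otherwise there are $v_n\in S_c$ with $E(v_n)\to c$, each having a first iterate $w_n$ with $\|w_n-v_n\|>\eps$. By \eqref{eq:step}, the steps of the iteration started at $v_n$ tend to $0$ uniformly as $n\to\infty$. Hence $\|w_n-v_n\|\to\eps$. Since also $E(v_n)\leq E(w_n)\leq c$, Lemma~\ref{lem:T}(ii) gives
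\begin{equation}\label{eq:approx}
\mK v_n-c\,j(v_n)\to0\quad\text{and}\quad\mK w_n-c\,j(w_n)\to0\qquad\text{in }L^p .
\end{equation}
If $\mK(v_n-w_n)$ tended to $0$, so would $j(v_n)-j(w_n)$, and then $v_n-w_n$, which is false. By Lemma~\ref{lem:K}(ii), there are thus $y_n\in\Z^N$ and a subsequence along which
$$
v_n(\cdot+y_n)\weakto v,\qquad w_n(\cdot+y_n)\weakto w,\qquad v\neq w .
$$
By \eqref{eq:approx} and Lemma~\ref{lem:K}(i), $j(v_n(\cdot+y_n))\to c^{-1}\mK v$ in $L^p_{\rm loc}$. Consequently $v_n(\cdot+y_n)\to j^{-1}(c^{-1}\mK v)$ in $L^{p'}_{\rm loc}$. This limit must equal $v$, so $v\in\cK_c$. In the same way $w\in\cK_c$. But $\|v-w\|\leq\eps<\kappa_c$ by weak lower semicontinuity, contrary to \eqref{eq:kappa}.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $c>0$. For $v\in S_c$, the limit $\omega(v)=\lim_{k\to\infty}T^kv$ exists and lies in $S\cap\cK_c$. The map $\omega$ is odd, and it is locally constant on $S_c$ in the relative topology.
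\end{lemma}

\begin{proof}
For each $\eps\in(0,\kappa_c)$, Lemma~\ref{lem:trap} applies to $T^kv$ once $k$ is large. So $(T^kv)$ is a Cauchy sequence in $S$. Its limit lies in $\cK_c$ by Lemma~\ref{lem:T}(ii), and $\omega$ is odd because $T$ is.

Now take the $\delta$ that corresponds to $\eps=\kappa_c/4$, and fix $k$ with $E(T^kv)>c-\delta$. By continuity of $T^k$, every $w\in S_c$ close enough to $v$ satisfies $E(T^kw)>c-\delta$ and $\|T^kw-T^kv\|\leq\eps$. Applying Lemma~\ref{lem:trap} to $T^kv$ and $T^kw$, we get $\|\omega(w)-\omega(v)\|\leq3\eps<\kappa_c$. Hence $\omega(w)=\omega(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\cK_c$ meets $S$ only if $c=\|z\|^{p'-2}$ for some $z\in\cK_1\setminus\{0\}$. By our assumption, all such $c$ belong to a finite set $\{c_1,\dots,c_m\}\subset(0,\infty)$, where we may take $m\geq1$. By Lemma~\ref{lem:K}, there is a subspace $W\subset L^{p'}$ of dimension $m+1$ on which $E$ is positive definite. Each point $v$ of the $m$-sphere $\Sigma=S\cap W$ lies in some $S_c$ with $c\geq E(v)>0$. Lemma~\ref{lem:limit} then shows that
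$$
\Sigma\subset S_{c_1}\cup\dots\cup S_{c_m}.
$$

Choose a set $P$ containing exactly one element of each pair $\pm z$ in $\omega(\Sigma)$, and put
$$
A_i=\{v\in\Sigma\cap S_{c_i}:\ \omega(v)\in P\},\qquad i=1,\dots,m .
$$
Since $\omega$ is odd, the sets $A_i$ and $-A_i$ together cover $\Sigma$. The Borsuk--Ulam theorem \cite[Section 2.1]{Mat} states that every continuous map $\Sigma\to\R^m$ takes the same value at some pair of antipodal points. So there is $v\in\Sigma$ with
$$
\dist(v,A_i)=\dist(-v,A_i)\qquad\text{for }i=1,\dots,m,
$$
where the distance to an empty set is read as $1$. Replacing $v$ by $-v$ if necessary, we have $v\in A_i$ for some $i$. Then $-v$ lies in $S_{c_i}$ and in the closure of $A_i$. As $\omega$ is locally constant on $S_{c_i}$, it follows that $\omega(-v)\in P$. Thus $P$ contains both $\omega(v)$ and $-\omega(v)$, a contradiction.

Hence $\cK_1$ contains infinitely many orbits. A pair $\pm z$ meets at most two of them, so we obtain infinitely many geometrically distinct pairs of solutions.
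\end{proof}

\section{The problem without the integral equation}\label{sec:small}

For the statement as printed in \cite{E}, without \eqref{eq:int}, one can dispense with Lemma~\ref{lem:K} and with the iteration. The method below is due to Guti\'errez \cite{G} and Mandel \cite{M1}, and the result is a special case of \cite[Theorem 1]{M1}. Mandel treats much more general nonlinearities. He uses resolvent estimates off the line of duality, constructs fixed points in $L^q$, and then shows that they are small in $L^\infty$. In the present range one can work directly in $L^p\cap L^\infty$, and Lemma~\ref{lem:approx} is the only resolvent estimate needed.

\begin{proposition}
Equation \eqref{eq:pde} has uncountably many geometrically distinct pairs of strong solutions which lie in $W^{2,q}(\R^N)$ for all $q\in[p,\infty)$.
\end{proposition}

\begin{proof}
Let $X=L^p\cap L^\infty$, with $\|u\|_X=\|u\|_p+\|u\|_\infty$. Since $\Psi_0\in L^1$ and $\Psi-\Psi_0\in L^p$, Lemma~\ref{lem:approx} and H\"older's inequality give $\|\mR f\|_X\leq C(\|f\|_{p'}+\|f\|_\infty)$. By the second bound in \eqref{eq:j}, the map $F(u)=\mR(Q|u|^{p-2}u)$ therefore satisfies
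$$
\|F(u)-F(w)\|_X\leq C\bigl(\|u\|_X+\|w\|_X\bigr)^{p-2}\|u-w\|_X .
$$
So $F$ is $\frac12$-Lipschitz on some ball $\{\|u\|_X\leq r\}$, and $F(0)=0$. The real function $\widehat\sigma(\sqrt\lambda\,x)$ is annihilated by $-\Delta-\lambda$ and lies in $X$ by \eqref{eq:decay}. Let $h$ be a multiple of it with $\|h\|_X=1$. For $0<t\leq r/2$, the map $u\mapsto th+F(u)$ is a contraction of the ball into itself. Its fixed point $u_t$ solves \eqref{eq:pde} and has the stated regularity by Lemma~\ref{lem:reg}. The number $\|u_t-F(u_t)\|_X=t$ is unchanged when $u_t$ is replaced by $\pm u_t(\cdot+y)$ with $y\in\Z^N$. Different values of $t$ thus give geometrically distinct pairs.
\end{proof}

\end{document}
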